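\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\tr}[1]{\langle #1 \rangle}

\title{On Hamilton-connected graphs with no cycle of length $n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is Hamilton-connected if any two of its vertices are joined by a Hamilton path. In 1978, Thomassen asked whether there is a Hamilton-connected graph on $n$ vertices with no cycle of length $n-1$. We show that there is, and that any fixed pattern of lengths close to $n$ can be excluded. More precisely, for every finite set $S$ of non-negative integers and every $\varepsilon > 0$, we construct graphs of bounded degree and of arbitrarily large order $n$ with the following two properties. There is no cycle of length $n-s$ for any $s \in S$. For every other integer $k$ between $\varepsilon n$ and $n$, any two vertices are joined by a path on exactly $k$ vertices.
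\end{abstract}

\section{Introduction}

Let $G$ be a graph of order $n$. We say that $G$ has property $\PP_k$ if any two distinct vertices of $G$ are the endpoints of a path on exactly $k$ vertices. Graphs with property $\PP_n$ are called \emph{Hamilton-connected}. For $k \geq 3$, property $\PP_k$ puts every edge of $G$ on a cycle of length $k$. This paper concerns the extent to which Hamilton-connectedness forces paths and cycles that are slightly shorter than spanning.

In 1976, Faudree and Schelp~\cite{FS} conjectured that $\PP_n$ implies $\PP_k$ whenever $n/2 + 1 \leq k \leq n$, and they verified this for squares of blocks. Thomassen~\cite{Thomassen} disproved the conjecture by exhibiting Hamilton-connected graphs in which some edge lies on no cycle of length $n-1$. He also raised the possibility of a much stronger failure.

\begin{question} [\cite{Thomassen}] \label{q::Thomassen}
Is there a Hamilton-connected graph on $n \geq 4$ vertices with no cycle of length $n-1$?
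\end{question}

The question was recently taken up by Goedgebeur, Jooken, Provoost, and Zamfirescu~\cite{GJPZ}. They found cubic planar counterexamples to the Faudree--Schelp conjecture, as well as Hamilton-connected graphs which miss about a third of all cycle lengths. All the missing lengths lie in the lower half of the range, and they left open whether any length in the upper half can be missing.

Much more is known about graphs that are merely Hamiltonian. Zhan~\cite{Zhan} constructed, for every fixed $t$, Hamiltonian graphs of large minimum degree which miss all lengths from $n-t$ to $n-1$. There are also 3-connected graphs with a unique Hamilton cycle and no cycle of length $n-1$~\cite{Contraction}. In the opposite direction, a Hamiltonian graph does have a cycle of length $n-1$ if its independence number is a sufficiently small fraction of $n$~\cite{Independence}. Related recent constructions of non-Hamiltonian graphs with many almost spanning cycles can be found in~\cite{Hypo, Grunbaum}.

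One obstacle in Question~\ref{q::Thomassen} is that vertices of degree three, which are the usual means of controlling long cycles, are not available. Indeed, suppose that $w$ has degree three, and let $u$ and $v$ be two of its neighbours. A Hamilton path from $u$ to $v$ must use one of the edges $uw$ and $vw$. Replacing this edge by the other one produces a cycle of length $n-1$.

\subsection{Our results}

We answer Question~\ref{q::Thomassen} in the affirmative, and show that the gap below $n$ can be arbitrarily long.

\begin{theorem} \label{th::gap}
For every positive integer $t$ there are Hamilton-connected graphs of arbitrarily large order $n$ which contain no cycle of any of the lengths $n-t, \ldots, n-1$.
\end{theorem}

Theorem~\ref{th::gap} is the case $S = \{1, \ldots, t\}$ of our main result, in which the missing lengths are prescribed freely.

\begin{theorem} \label{th::main}
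Let $S$ be a finite set of non-negative integers and let $0 < \varepsilon < 1$. There are graphs $G$ of arbitrarily large order $n$, with maximum degree bounded in terms of $S$ and $\varepsilon$, such that
\begin{enumerate}
\item [\emph{(a)}] $G$ has no cycle of length $n-s$ for any $s \in S$;
\item [\emph{(b)}] $G$ has property $\PP_k$ whenever $\varepsilon n \leq k \leq n$ and $n-k \notin S$.
\end{enumerate}
\end{theorem}

Taking $S = \{s\}$, we see that $\PP_{n-s}$ does not follow even from all the other properties in the range of the Faudree--Schelp conjecture taken together. This is related to a second question from~\cite{Thomassen} (see also~\cite{GJPZ}), namely, whether $\PP_{n-1}$ follows from all the other properties $\PP_k$ with $k \geq 3$. Theorem~\ref{th::main} gives a negative answer when $k \geq 3$ is replaced by $k \geq \varepsilon n$. Our graphs have large diameter, so they do not settle that question in its original form. They are also very large, and we have not tried to make them small.

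Section~\ref{sec::prelim} fixes notation and outlines the argument. In Section~\ref{sec::rules} we set up a system of Boolean equations, and in Section~\ref{sec::construction} we turn it into a graph. Parts (a) and (b) of Theorem~\ref{th::main} are proved in Sections~\ref{sec::cycles} and~\ref{sec::paths}, respectively.

\section{Preliminaries and tools} \label{sec::prelim}

We write $[K] = \{1, \ldots, K\}$ and use $\sd$ for symmetric difference. In a multigraph, a loop is a cycle of length one and two parallel edges form a cycle of length two. A vertex is \emph{odd} in an edge set $J$ if its degree in $J$ is odd, and it is \emph{touched} by $J$ if this degree is positive. A \emph{literal} is a Boolean variable $x$ or its negation $\bar{x} = 1-x$. Equations between literals are over the integers.

We rely on one substantial external result.

\begin{theorem} [\cite{Morgenstern}] \label{th::Ramanujan}
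For every prime power $q$ there are infinitely many connected $(q+1)$-regular graphs $\Gamma$ of girth at least $\frac{2}{3} \log_q |V(\Gamma)|$ in which every eigenvalue other than $\pm (q+1)$ has absolute value at most $2 \sqrt{q}$.
\end{theorem}

\begin{lemma} \label{lem::expander}
There are 4-regular bipartite graphs $\Gamma$ of arbitrarily large girth in which at least $|U|/4$ edges leave every set $U$ of at most $|V(\Gamma)|/2$ vertices.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th::Ramanujan} with $q = 3$, and pass to the bipartite double cover if the graph is not bipartite. The second largest eigenvalue is at most $2 \sqrt{3}$. By the standard eigenvalue bound on cuts, at least $(4 - 2\sqrt{3}) |U|/2 \geq |U|/4$ edges leave $U$.
\end{proof}

From now on $S$ and $\varepsilon$ are fixed, as is a positive integer $t$ with $S \subseteq \{0, \ldots, t\}$. We set
$$
K = 40000, \qquad B = K + 2t, \qquad R = 16 B, \qquad h = R + 2K, \qquad g = 5h.
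$$

\subsection{Outline of the argument} \label{sec::outline}

Our graph has a set of \emph{hubs}, which can supply a cycle with only $K$ more edges than the rest of the graph requires. As a result, every almost spanning cycle is close to a \emph{normal} subgraph, in which all degrees are two except at $K$ hubs. The location of these $K$ hubs is called a \emph{placement}. We arrange for the graph itself to check which placement is in use. There are four steps.

\begin{enumerate}
\item [(S1)] Design a periodic system of equations which can be made to accept any chosen family of types of placements, by fixing some of its variables to zero.
\item [(S2)] Realise the system by a graph which has large girth once certain small sets are contracted. Make it accept exactly the \emph{safe} placements. Roughly speaking, these are the placements from which no small modification produces a cycle of a forbidden length.
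\item [(S3)] Show that every almost spanning cycle is a small modification of the normal subgraph of an accepted placement.
\item [(S4)] For any two vertices and any permitted length, build a path whose placement is safe. Because of the large girth, there is only one small modification to guard against.
\end{enumerate}

Several ingredients are adapted from earlier work. Counting the edges that gadgets demand from a small set of vertices is the method behind the tough non-Hamiltonian graphs of Bauer, Broersma, and Veldman~\cite{BBV}. Our variables are subgraphs that can be covered in two ways, in the spirit of the parity switchers of Christoph, Nenadov, and Petrova~\cite{CNP}. We protect them against errors by expanders, following Papadimitriou and Yannakakis~\cite{PY}, and we use the one-in-three equations of Schaefer~\cite{Schaefer}. The greedy choice which keeps the girth large goes back to Erd\H{o}s and Sachs~\cite{ES}. Finally, local rules that store a description of their own behaviour are familiar from self-simulating tilings~\cite{DRS}.

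\section{Local rules and placements} \label{sec::rules}

This section carries out Step (S1). Let $M \geq 2$ and $r \geq 20 M^K (3R+2)^{K^2 + 2K}$ be integers. A \emph{site} is an element of $\Pi = \{0, \ldots, 20Mr - 1\}$. Sites are added modulo $20Mr$, but compared as integers. Write a site as $p = (ir + j) M + m$, where $0 \leq i < 20$, $0 \leq j < r$ and $0 \leq m < M$. We call $i$ the \emph{sector}, $j$ the \emph{position}, $m$ the \emph{row}, and $ir + j \in \mathbb{Z}_{20r}$ the \emph{column} of $p$. Put $\tr{d} = d$ if $0 \leq d \leq 3R$, and $\tr{d} = \infty$ otherwise.

\begin{definition} \label{def::placement}
A \emph{placement} is a sequence $\sigma = (p_1, \ldots, p_K)$ of sites lying in one sector. Let $m_k$ and $j_k$ be the row and the position of $p_k$. The \emph{profile} of $\sigma$ is the list of the values $\tr{j_l - j_k}$, $\tr{j_k}$ and $\tr{r - j_k}$ for $k, l \in [K]$. The \emph{type} of $\sigma$ consists of its sector, its rows $(m_1, \ldots, m_K)$ and its profile.
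\end{definition}

By the choice of $r$, there are at most $r$ types.

\begin{lemma} \label{lem::rules}
There are a finite set $D$, maps $e_1, \ldots, e_K : D \to \{0,1\}$ and elements $d^-, d^+ \in D$, all independent of $M$ and $r$, with the following property. For every set $\mathcal{A}$ of types there are sets $\Omega_p \subseteq D^3$, one for each site $p$, and maps $f_\sigma : \Pi \to D$, one for each placement $\sigma$, such that
\begin{enumerate}
\item [\emph{(i)}] $e_k(f_\sigma(p)) = 1$ if and only if $p < p_k$;
\item [\emph{(ii)}] $f_\sigma$ equals $d^-$ on the sectors preceding that of $\sigma$, and $d^+$ on the sectors following it;
\item [\emph{(iii)}] a map $f : \Pi \to D$ satisfies $(f(p), f(p-1), f(p-M)) \in \Omega_p$ for all $p$ if and only if $f = f_\sigma$ for some $\sigma$ whose type is in $\mathcal{A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $e_k(d^-) = 1$ and $e_k(d^+) = 0$ for all $k$. The other elements of $D$ are \emph{records}. A record consists of bits $e_k, \alpha_k$ and a value $\gamma_k \in \{0, \ldots, 3R, \infty\}$ for each $k \in [K]$, a list $\delta$ having the format of a profile, and a bit $z$.

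Assign distinct positions to the types outside $\mathcal{A}$. Outside the sector of $\sigma$, define $f_\sigma$ by (ii). At the site of this sector with row $m$ and position $j$, let $f_\sigma$ be the following record. The bit $e_k$ is given by (i), we have $\alpha_k = 1$ exactly when $m = m_k$, we have $\gamma_k = \tr{j - j_k}$, and $\delta$ is the profile of $\sigma$. Finally, $z = 1$ exactly when $j$ is assigned to a type $\tau$ which has the same sector and profile as $\sigma$, and for all $k \in [K]$ and $m' \leq m$, the $k$th row of $\tau$ equals $m'$ if and only if $m_k = m'$. In particular, in the last row, $z = 1$ exactly when $j$ is assigned to the type of $\sigma$.

The sets $\Omega_p$ express the rules below, each of which involves only $p$ and the values at $p$, $p-1$ and $p-M$.
\begin{enumerate}
\item [(1)] Each $e_k$ is non-increasing along $\Pi$ and vanishes at the last site. Let $p_k$ be its first zero. Whether $p = p_k$ can be read off from $p$ and the values at $p$ and $p-1$.
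\item [(2)] Every $p_k$ carries a record, and in each sector either all sites or no sites carry records. If all do, then each $e_k$ vanishes at the last site of the sector and, unless this is sector $0$, equals $1$ at the site preceding the sector.
\item [(3)] In a sector of records, $\alpha_k$ is constant on each row and $\gamma_k$ is constant on each column. Moreover, $p = p_k$ if and only if $\alpha_k = 1$ and $\gamma_k = 0$ at $p$. If $\gamma_k \neq 0$ at $p$, then it equals $\tr{\gamma + 1}$, where $\gamma$ is its value at $p - M$; in position $0$ we take $\gamma = \infty$.
\item [(4)] In a sector of records, $\delta$ is constant. At $p_l$, its entries for $\tr{j_l}$ and $\tr{r - j_l}$ are correct, and its entry for $\tr{j_l - j_k}$ equals $\gamma_k$.
\item [(5)] The bit $z$ is computed one row at a time according to its definition above, using $\delta$ and the bits $\alpha_k$. It vanishes in the last row.
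\end{enumerate}
If the type of $\sigma$ is in $\mathcal{A}$, then $f_\sigma$ obeys these rules. Conversely, suppose that $f$ obeys them. By (1) and (2), the sequence $\sigma = (p_1, \ldots, p_K)$ is a placement, and $f = f_\sigma$ outside its sector. By (3), we have $\alpha_k = 1$ precisely in row $m_k$ and $\gamma_k = 0$ precisely in position $j_k$, which determines $\gamma_k$ everywhere in the sector. Rules (4) and (5) then give $f = f_\sigma$ and show that the type of $\sigma$ is in $\mathcal{A}$.
\end{proof}

We now rewrite these rules as equations. Identify $D$ with a subset of $\{0,1\}^d$ so that the first $K$ coordinates are $e_1, \ldots, e_K$. At every site $p$, introduce $d$ variables for the coordinates of $f(p)$, and denote the first $K$ of them by $e_1(p), \ldots, e_K(p)$. Fix a circuit of conjunctions of pairs of literals which has $3d$ inputs and computes, for each $\omega \in \{0,1\}^{3d}$, the indicator $y_\omega$ of the input being $\omega$. Put a copy of this circuit at every site $p$, with input $(f(p), f(p-1), f(p-M))$. Represent each conjunction $y = \ell \wedge \ell'$ by three further variables $a, b, c$ and the equations
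$$
y + a + \bar{\ell} = 1, \qquad y + b + \bar{\ell}' = 1, \qquad a + b + c = 1.
$$
For any values of $\ell$ and $\ell'$ these have exactly one solution, and in it $y = \ell \wedge \ell'$.

Call the resulting system $\Phi$. Its solutions correspond bijectively to the maps $f : \Pi \to \{0,1\}^d$, and the variables of site $p$ are determined by $f(p)$, $f(p-1)$ and $f(p-M)$. The system is invariant under $p \mapsto p+1$ and does not depend on $\mathcal{A}$. The numbers of variables and equations per site do not depend on $M$ or $r$. Once $\mathcal{A}$ is chosen, we call the variables $y_\omega(p)$ with $\omega \notin \Omega_p$ \emph{frozen}, and we write $\varphi_\sigma$ for the solution corresponding to $f_\sigma$. By Lemma~\ref{lem::rules}(iii), the solutions in which all frozen variables vanish are exactly the $\varphi_\sigma$ for which the type of $\sigma$ is in $\mathcal{A}$.

\section{The construction} \label{sec::construction}

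This section carries out Step (S2). We build graphs $G_0$, $G_1$, $G_2$ and $G$ in turn.

\subsection{Gates, rings and cells}

A \emph{gate} is a path $a b a'$ on three vertices, with \emph{centre} $b$, \emph{first tip} $a$ and \emph{second tip} $a'$. A \emph{ring} is a cycle formed from one or two gates by linking their tips cyclically with paths, each having $g$ new internal vertices. The neighbour of a tip on such a path is its \emph{foot}. Every gate will lie on exactly one ring. The gates will also be matched in pairs, and the centres of matched gates will be joined by a path, called their \emph{stem}.

Fix a tournament on $37$ vertices in which every out-degree is $18$. Given $c \in \{1,2\}$ and a set of two or three gates, we form a \emph{cell of capacity $c$} on these gates as follows. Replace every vertex of the tournament by a \emph{class} of eight new vertices, called \emph{hubs}. Single out a \emph{main} class, and one hub in it, the \emph{server}. Assign the given gates and $16 - c$ new gates to distinct arcs leaving the main class. For each of the other classes, assign $16$ new gates to distinct arcs leaving it. The new gates are called \emph{ballast} gates. If a gate is assigned to the arc $(Y, Y')$, join its first tip to all hubs of $Y$ and its second tip to all hubs of $Y'$.

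The cell $Z$ consists of these hubs and the vertices of these gates. It has $296$ hubs, $592 - c$ ballast gates, and at most $594$ gates in total. Let $Z^+$ consist of $Z$ and the feet of its tips, so that $|Z^+| \leq 3266$. The edges of gates and the edges between tips and hubs are \emph{inner}, and all other edges are \emph{outer}. A vertex which lies in no cell is \emph{plain}. A \emph{node} is a cell or a plain vertex. The \emph{skeleton} of a graph is the multigraph formed on its nodes by its outer edges.

\subsection{The periodic graph}

Let $L = (15B+1) L_0 + 1$, where $L_0$ is the largest number of occurrences of a variable in $\Phi$. Take a graph $\Gamma$ as in Lemma~\ref{lem::expander} with girth larger than $gL$, and split its edges into a red and a blue 2-factor. Choose $L$ \emph{spare} edges on one blue cycle, such that deleting them leaves paths of at least $g$ vertices each. The graph $G_0$ has five kinds of parts, and all choices are made in the same way at every site.

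\medskip
\noindent \emph{Switchers.} For every variable $x$ take a copy $\Gamma_x$ of $\Gamma$. Label the vertices on one side by $x$, and those on the other side by $\bar{x}$. For each vertex of $\Gamma_x$ create two gates, joined by a stem which is a single edge. These gates and this stem inherit the label of the vertex. Associate each of the two gates with one red edge and one blue edge at the vertex, using all four edges. Thus every edge of $\Gamma_x$ has two gates, labelled $x$ and $\bar{x}$. Form a ring from the two gates of each red edge. Form a cell of capacity $1$ on the two gates of each blue edge, except for those spare edges that are \emph{cut} below.

\medskip
\noindent \emph{Equations.} For every equation $\ell_1 + \ell_2 + \ell_3 = 1$ of $\Phi$, do the following $15B+1$ times. For each of the three literals, cut an unused spare edge in the copy of $\Gamma$ belonging to its variable. This releases six gates. Form a cell of capacity $1$ on the three labelled $\ell_1, \ell_2, \ell_3$, and a cell of capacity $2$ on the other three.

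\medskip
\noindent \emph{Stations.} For every variable $e_k(p)$ cut one more spare edge. Form a cell of capacity $1$ on the released gates labelled $e_k(p)$ and $\overline{e_k(p-1)}$. This cell is the \emph{station} $(k,p)$. The \emph{stations of a placement} $\sigma$ are $(1,p_1), \ldots, (K,p_K)$.

\medskip
\noindent \emph{Dumbbells.} Every cell belongs to the site of its variable, equation or station. The capacities of all cells add up to half the number of labelled gates, which is the number of rings built so far. Each site contributes an even number to this sum, and hence has an even number of ballast gates. To match two ballast gates by a \emph{dumbbell}, put each of them on a ring of its own, and join their centres by a stem with $g$ new internal vertices. The dumbbell \emph{links} the classes adjacent to the first tips of its gates. Order all classes cyclically, site by site, and link any two consecutive classes by a dumbbell; these dumbbells form the \emph{backbone}. For every site $p$ and every odd $k \in [K]$, link the main classes of the stations $(k,p)$ and $(k+1,p)$ by a further \emph{special} dumbbell. Match the remaining ballast gates by dumbbells within their sites.

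\medskip
\noindent \emph{The spine.} Add a cycle of new plain vertices which runs through the sites in order. It has more than $g$ consecutive vertices in each site, and so many that they form at least a $(1 - \varepsilon/2)$-fraction of the vertices of that site.

\medskip
Here the plain vertices of a switcher belong to the site of its variable, and those of a dumbbell belong to the site of one of the classes it links. Every outer edge of $G_0$ joins nodes whose columns differ by at most one. The number $\nu$ of vertices per site is independent of $M$ and $r$, and $\nu \geq 2/\varepsilon$. In each cell, twice the number of hubs equals the capacity plus the number of ballast gates. Therefore
\begin{equation} \label{eq::balance}
\textrm{$G_0$ has exactly twice as many rings as hubs.}
\end{equation}

\subsection{Port edges}

A \emph{port} is any vertex which is not a tip. Set $\Delta = 30 K \nu$ and $M = \Delta^{3g}$. The parameter $r$ remains free, subject to the lower bound in Section~\ref{sec::rules}.

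For every port $y$ in column $0$, every $k \in [K]$ and every $0 \leq a < 20$, we will choose a site $p$ in column $ar$ and join $y$ to the server of the station $(k,p)$. We then add all translates of these edges by multiples of $M$. The new edges are the \emph{port edges}, and the resulting graph is $G_1$. Thus, for every $k$ and every sector, each port has a port edge to the server of some station $(k,p)$ in that sector.

\begin{lemma} \label{lem::girth}
The port edges can be chosen so that the skeleton of $G_1$ has girth at least $g$ and maximum degree at most $\Delta$.
\end{lemma}

\begin{proof}
The skeleton covers its quotient under translation by $M$, so it suffices to achieve both properties in the quotient.

We first check that the quotient has girth at least $g$ before any port edges are added. Plain vertices have degree two and come in runs of at least $g$, so every cycle through a plain vertex is long enough. Any other cycle consists of labelled stems. The stems of a switcher form closed or open chains, following the blue cycles of $\Gamma$ with the cut edges removed. Each chain has at least $g$ stems, and a cell in the interior of a chain meets no further labelled stem. The cycle therefore contains a whole chain.

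Now add the port edges to the quotient one at a time. For given $y$, $k$ and $a$ there are $M$ candidate stations, one in each row. We choose one which is currently at distance at least $g$ from the node of $y$, and which has been chosen fewer than $40 \nu$ times. All degrees then stay below $\nu + 20 K \nu + 40 \nu \leq \Delta$. At most $20 \nu M$ choices are made for each $k$, so the second requirement excludes at most $M/2$ candidates. The first excludes at most $\Delta^{g+1} < M/2$ candidates. Hence a choice is always available.
\end{proof}

In particular, $G_1$ is a simple graph. Let $G_2$ be obtained from $G_1$ by deleting all vertices of the $K/2$ special dumbbells of site $0$, including their gates. Let $n$ be the order of $G_2$ and let $H$ be its skeleton. By~\eqref{eq::balance}, in $G_2$ we have
\begin{equation} \label{eq::surplus}
2 \cdot (\textrm{number of hubs}) = (\textrm{number of rings}) + K.
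\end{equation}
Note also that the positions of adjacent nodes of $H$ differ by at most one in $\mathbb{Z}_r$.

\subsection{Safe placements}

For a solution $\varphi$ of $\Phi$, let $E(\varphi)$ be the set of all outer edges of $G_2$, except for the port edges and the labelled stems whose label is false under $\varphi$. For a sector $i$, let $E_i = E(\varphi)$, where $\varphi$ corresponds to the map which equals $d^-$ on the sectors preceding $i$ and $d^+$ elsewhere.

When a sector $i$ is under discussion, a node is called \emph{quiet} if its column is at distance at least $3$ in $\mathbb{Z}_{20r}$ from all columns of sector $i$. The edges of $E(\varphi)$ at a node in column $c$ depend only on the underlying map in the columns $c-2$, $c-1$ and $c$. By Lemma~\ref{lem::rules}(ii), whichever set $\mathcal{A}$ we choose, every placement $\sigma$ in sector $i$ satisfies
\begin{equation} \label{eq::quiet}
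\textrm{$E(\varphi_\sigma)$ and $E_i$ have the same edges at every quiet node.}
\end{equation}

Let $E$ be a set of outer edges and let $Z$ be a node. An \emph{$E$-completion} of $Z$ is a set $I$ of inner edges of $Z$ such that every vertex of $Z$ has degree $0$ or $2$ in $E \cup I$. Its \emph{loss} is the number of vertices of $Z$ of degree $0$.

\begin{definition} \label{def::safe}
Let $\sigma$ be a placement in sector $i$. A set $J \subseteq E(H)$ is a \emph{threat} to $\sigma$ if
\begin{enumerate}
\item [\emph{(T1)}] $|J| \leq R$, and the odd nodes of $J$ are exactly the stations of $\sigma$;
\item [\emph{(T2)}] every quiet node touched by $J$ has an $(E_i \sd J)$-completion;
\item [\emph{(T3)}] these completions can be chosen so that their total loss is in $S$, or else some node which is not quiet is incident with two edges of $J$ or with an edge of $J$ that is not a port edge.
\end{enumerate}
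The placement $\sigma$ is \emph{safe} if there is no threat to it.
\end{definition}

This definition makes no reference to $\mathcal{A}$. The next lemma allows us to use it in order to choose $\mathcal{A}$.

\begin{lemma} \label{lem::type}
Whether a placement is safe depends only on its type.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\sigma'$ have the same type, with sector $i$ and positions $j_k$ and $j'_k$, and put $d_k = j'_k - j_k$. If $j_k$ or $j'_k$ is within $3R$ of $0$ or of $r$, then $d_k = 0$. Together with the entries $\tr{j_l - j_k}$ of the profile, this shows that $d_k = d_l$ whenever $j_k$ and $j_l$ are within distance $3R$ in $\mathbb{Z}_r$. The same holds for $j'_k$ and $j'_l$.

Let $J$ be a threat to $\sigma$. Since $|J| < g$, it is a forest. Each of its components thus contains a station $(k,p_k)$, and all nodes of this component have positions within distance $R$ of $j_k$. Translate the component by $d_k$ columns; the amount does not depend on which of its odd nodes was chosen. Components that are translated by different amounts remain disjoint, since the positions of their stations in $\sigma'$ are more than $3R$ apart. The resulting set $J'$ therefore satisfies (T1) for $\sigma'$.

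If $d_k \neq 0$, then all nodes of the component have positions between $2R$ and $r - 2R$, both before and after the translation. Each of them stays in its sector and away from the deleted dumbbells, and it is quiet if and only if its sector is not $i$. The translation preserves the edges at such a node, their kinds, and their membership in $E_i$. Hence $J'$ satisfies (T2) and (T3) as well.
\end{proof}

Let $\mathcal{A}$ be the set of types of safe placements. This choice determines the solutions $\varphi_\sigma$ and the frozen variables. Finally, let $G$ be obtained from $G_2$ by deleting every stem labelled $x$, for every frozen variable $x$. The maximum degree of $G$ is bounded independently of $r$, whereas its order $n$ tends to infinity with $r$.

\subsection{Normal subgraphs}

Let $\sigma$ be any placement. Call a gate \emph{on} if it is a ballast gate or its label is true under $\varphi_\sigma$, and \emph{off} otherwise. Every ring has exactly one gate that is on. Since $\varphi_\sigma$ solves $\Phi$, each class is adjacent to the first tips of exactly $16$ gates that are on, unless it is the main class of a station. For the main class of the station $(k,p)$, this number is $16 - e_k(p-1) + e_k(p)$ if $p \neq 0$, and $15 + e_k(0)$ if $p = 0$. It thus equals $15$ if $p = p_k$, and $16$ otherwise.

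The \emph{normal subgraph} $N(\sigma)$ of $G_2$ consists of $E(\varphi_\sigma)$ and the following inner edges. For a gate $aba'$ that is off, take $ab$ and $ba'$. For a gate $aba'$ that is on, take $ba'$ and one edge from $a$ to a hub. Distribute the latter edges so that the servers of the stations of $\sigma$ receive one each, and all other hubs receive two each.

All vertices have degree two in $N(\sigma)$, apart from these $K$ servers. In particular, the odd nodes of $E(\varphi_\sigma)$ are the stations of $\sigma$. The graph $N(\sigma)$ is the union of the spine and of paths which start and end at hubs, each covering two rings and a stem. If $\sigma$ is safe, then $N(\sigma) \subseteq G$.

We will compare subgraphs on a cell by means of the following count.

\begin{observation} \label{obs::count}
Let $Z$ be a cell with $\theta$ tips. Let $F$ be a set of edges in which every tip of $Z$ has degree two and is joined to its foot. Then the sum of the degrees in $F$ of the vertices of $Z$ equals $2 \theta$ plus the number of outer edges of $F$ at $Z$.
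\end{observation}

\begin{proof}
Every inner edge contains exactly one tip, and every tip of $Z$ lies in exactly one inner edge of $F$.
\end{proof}

\section{Almost spanning cycles} \label{sec::cycles}

This section is devoted to Theorem~\ref{th::main}(a). Most of the work lies in the following lemma, which accomplishes Step (S3).

\begin{lemma} \label{lem::decode}
Let $F$ be a cycle of $G$ which misses at most $t$ vertices. Then there is a safe placement $\sigma$ such that the set of outer edges of $F$ differs from $E(\varphi_\sigma)$ in at most $R$ edges.
\end{lemma}

\begin{proof}
For a ring $C$, let $\xi(C)$ be the number of edges of $F$ between $C$ and the hubs, and let $\beta(C)$ be the number of stem edges of $F$ incident with $C$. Suppose that $V(C) \subseteq V(F)$. If $F$ uses the stem edge at the centre of a gate, then it omits an edge of this gate, and so it joins one of the tips to a hub. Thus $\xi(C) \geq \beta(C)$. Moreover, $\xi(C) + \beta(C) \geq 2$, as $F$ is not contained in $C$. It follows that $\xi(C) \geq 1$.

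Call $C$ \emph{regular} if $V(C) \subseteq V(F)$ and $\xi(C) = 1$. In this case $F$ uses the stem edge of exactly one gate of $C$, and the edge to a hub leaves from a tip of the same gate. Furthermore, $F$ has no port edge at $C$ and contains all outer edges of $C$.

Let $\mathcal{I}$ be the set of irregular rings, and let $\eta$ be the number of port edges of $F$ that meet no ring. Counting the edges of $F$ at the hubs and using~\eqref{eq::surplus}, we get
$$
2 (|\mathcal{I}| - t) \leq \sum_{C \in \mathcal{I}} \xi(C) + \eta \leq |\mathcal{I}| + K.
$$
Hence $|\mathcal{I}| \leq B$ and $\sum_{C \in \mathcal{I}} \xi(C) + \eta \leq 2B$. In particular, $F$ has at most $2B$ port edges.

Call a cell \emph{regular} if all its hubs lie on $F$, none of them is incident with a port edge of $F$, and all its gates lie on regular rings. At most $t + 4B + 2B \leq 7B$ cells are irregular. In a regular cell of capacity $c$, the $592$ edges of $F$ at the hubs correspond bijectively to the gates whose stem edge is in $F$. These include all $592 - c$ ballast gates. Hence $F$ uses the stems of exactly $c$ labelled gates of the cell.

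Next we read off a solution of $\Phi$. Each vertex of $\Gamma_x$ \emph{votes} for the value of $x$ under which its label is true if and only if its stem is in $F$. Let $\varphi(x)$ be a majority vote, and let $U_x$ be the set of vertices that vote otherwise. Let $b_x$ be the number of uncut edges of $\Gamma_x$ whose ring or cell is irregular, so that $\sum_x b_x \leq 8B$. The ends of every other uncut edge vote alike. By Lemma~\ref{lem::expander},
$$
|U_x| \leq 4 (8B + L) \leq gL.
$$
Consequently $U_x$ induces a forest, and at least $2 |U_x|$ edges leave it. At most $|U_x|$ of these are cut, since the spare edges form a matching. We conclude that $|U_x| \leq b_x$, and so $\sum_x |U_x| \leq 8B$.

If $x$ is frozen, then all vertices labelled $x$ vote for $0$. There are more than $8B$ of them, whence $\varphi(x) = 0$. Each equation of $\Phi$ has $15B+1$ cells of capacity $1$, and their labelled gates come from distinct vertices of the graphs $\Gamma_x$. So one of these cells is regular and involves no vertex of any $U_x$, which shows that $\varphi$ satisfies the equation. Therefore $\varphi = \varphi_\sigma$ for a safe placement $\sigma$.

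It remains to count the outer edges on which $F$ and $E(\varphi)$ differ. There are at most $2B$ port edges and at most $8B$ labelled stems among them. If $F$ misses $\mu$ vertices of a ring $C$, then it omits exactly $\mu + (\xi(C) + \beta(C))/2$ edges of $C$. The irregular rings thus contribute at most $t + 2B \leq 3B$ edges. Finally, every edge of the spine or of the stem of a dumbbell has a plain end. At a plain vertex, $F$ omits two such edges if it misses the vertex, and otherwise as many as it has port edges there. This accounts for at most $2t + 2B \leq 3B$ edges. The total is at most $16B = R$.
\end{proof}

\begin{proof} [Proof of Theorem~\ref{th::main}(a)]
Assume that a cycle $F$ of $G$ misses exactly $s$ vertices, where $s \in S$. Let $\sigma$ be the safe placement given by Lemma~\ref{lem::decode}, and let $J$ be the symmetric difference of $E(\varphi_\sigma)$ and the set of outer edges of $F$. We show that $J$ is a threat to $\sigma$, which is a contradiction.

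Since $F$ has an even number of outer edges at every node, (T1) holds. By~\eqref{eq::quiet}, the inner edges of $F$ provide the completions required in (T2). For (T3), we may assume that every node which is touched by $J$ and is not quiet meets $J$ in a single port edge. Such a node is a station of $\sigma$. By Observation~\ref{obs::count}, its degree sum in $F$ exceeds its degree sum in $N(\sigma)$ by one, so $F$ covers all its vertices. Likewise, a node which is not touched by $J$ has the same degree sum in $F$ as in $N(\sigma)$, and it too is covered by $F$. Thus all $s$ missing vertices lie in quiet nodes touched by $J$, and (T3) holds.
\end{proof}

\section{Long paths with prescribed endpoints} \label{sec::paths}

We finish with Step (S4), which yields Theorem~\ref{th::main}(b). Fix distinct vertices $u$ and $v$, and an integer $s \notin S$ with $0 \leq s \leq (1 - \varepsilon) n$. We first build a path of $G_2$ from $u$ to $v$ which misses exactly $s$ vertices. We then prove that its placement is safe, so that the path lies in $G$. Throughout this section, the distance between two vertices means the distance between their nodes in $H$.

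\medskip
\noindent \emph{The omitted vertices.} Let $s' = \min \{s, h+2\}$. Choose a set $O''$ of $s - s'$ vertices of the spine which avoids $u$ and $v$ and induces at most two paths. At least $\varepsilon n/2 \geq M > 6 \Delta^{2g+1}$ vertices of the spine lie outside $O''$. One of them, $x_0$, is therefore at distance more than $2g$ from $u$, from $v$ and from the ends of these paths. Let $x_0 x_1 \ldots x_g$ be a subpath of the spine. It avoids $O''$, and its distance from the vertices just listed exceeds $g$. Put $O' = \{x_1, \ldots, x_{s'}\}$ and $O = O' \cup O''$.

\medskip
\noindent \emph{The blocking vertex.} Since $g > 4h$, there is at most one path of length at most $2h$ in $H$ between the nodes of $u$ and $v$. If it exists, call it $Q$; it may have no edges. Suppose that $s \leq h+1$, that $Q$ exists, and that some edge of $Q$, viewed in $G_2$, has an end which is a port other than $u$ and $v$. Then let $w$ be such a port and put $X = \{u,v,w\}$. In all other cases put $X = \{u,v\}$. Note that $X$ avoids both $O$ and $\{x_0, \ldots, x_g\}$.

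Call a cell $Z$ \emph{open} if $Z^+$ meets $X$. There are at most three open cells. Let $W$ be the union of $X$ and of the sets $Z^+$ for all open $Z$, so that $|W| \leq 9798$.

Choose a sector $i$ whose columns are at distance at least $10$ from the columns of the vertices of $X$, of $x_0$, and of the ends of the paths of $O''$. This is possible, since each of these at most eight vertices rules out at most two sectors. All nodes that meet $W$ or $\{x_0, \ldots, x_g\}$, or are ends of paths of $O''$, are then quiet. So are their neighbours along edges other than port edges.

\medskip
\noindent \emph{The modification.} For a placement $\sigma$ in sector $i$, to be specified shortly, we modify $N(\sigma)$ as follows. Delete all edges incident with $W$, all edges leaving $O$, and the edge $x_0 x_1$. Then discard the vertices of $O$. The \emph{target degree} is one for $u$ and $v$, and two for every other remaining vertex.

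Consider an open cell $Z$. For each $y \in X \cap Z^+$, \emph{mark} the class of $y$ if $y$ is a hub. Otherwise $y$ is the centre, a tip or a foot of a gate, and we mark both classes adjacent to this gate. A gate is \emph{marked} if both its classes are marked. Now add the following edges.
\begin{enumerate}
\item [(1)] For each unmarked gate of $Z$, add the path of length four which runs through the gate from one foot to the other.
\item [(2)] Join each tip of a marked gate to its foot, unless the foot is in $X$. Then join the tip to hubs until it has its target degree. Use every hub at most once, and use no hub of $X$.
\end{enumerate}
There are enough hubs for (2). Indeed, at most six classes are marked, so each class is adjacent to at most five tips of marked gates. Each of the at most three vertices of $X$ either raises the demand by at most one or lowers the supply of eight hubs by at most one.

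At this point all tips have their target degree, and the ports in $X$ are isolated. The \emph{deficit} of a vertex in a quiet node is its target degree minus its current degree. The only other vertices below their target degree are the $K$ servers of the stations of $\sigma$. As $K$ is even, so is the total deficit. It is at most $2 (2|W| + 6) \leq K$. Delete the edges $x_{s'+1} x_{s'+2}, \, x_{s'+2} x_{s'+3}, \ldots$ one by one until the total deficit is exactly $K$. At most $K/2$ such deletions are needed, so they all take place within $x_0 \ldots x_g$.

By~\eqref{eq::quiet}, the deficits depend on $i$ but not on $\sigma$, so we may now use them to define $\sigma$. Number the units of deficit by $1, \ldots, K$. If unit $k$ belongs to the port $y$, add a port edge from $y$ to the server of a station $(k,p_k)$ in sector $i$. We call these $K$ edges \emph{links}, and we set $\sigma = (p_1, \ldots, p_K)$. If $w$ is defined, then at most two edges of $Q$ contain it, and we choose the numbering so that neither of the two links at $w$ belongs to $Q$.

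We have obtained a spanning subgraph of $G_2 - O$ in which every vertex has its target degree. Within any class of a cell that is not open, we are free to redistribute the edges from the tips among the hubs, keeping all degrees. Let $P$ be a graph with the fewest components that can be obtained in this way.

\begin{lemma} \label{lem::path}
The graph $P$ is a path from $u$ to $v$ on $n-s$ vertices.
\end{lemma}

\begin{proof}
Only connectivity needs to be checked. Suppose that two hubs $y$ and $y'$ of one class, in a cell that is not open, lie in different components. Then $P$ contains edges $ya$ and $y'a'$ to tips, and at least one of the two components is a cycle. Replacing these edges by $ya'$ and $y'a$ merges the components, contrary to the choice of $P$. So every such class lies within one component.

The backbone is intact in sector $i$, and hence all hubs of this sector lie in one component $C$. Through the links, $C$ contains every vertex that had a positive deficit. Every path added in (1) or (2) has such a vertex as an end, so $W \subseteq V(C)$. Thus $C$ contains every vertex of $P$ at which an edge was deleted during the modification.

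Now start at any other vertex of $P$. If it lies on the spine, follow the spine up to the first deleted edge, which exists because $x_0 x_1$ was deleted. Otherwise, follow its path in $N(\sigma)$ to a class, and continue along the backbone, until reaching either sector $i$ or a deleted edge. In each case we stay within one component of $P$ and arrive in $C$.
\end{proof}

\begin{lemma} \label{lem::safe}
The placement $\sigma$ is safe.
\end{lemma}

\begin{proof}
Assume that $J$ is a threat to $\sigma$. Let $\tilde{E}$ consist of the outer edges of $P$ and the edges of the spine inside $O$. Put
$$
J_0 = \tilde{E} \sd E(\varphi_\sigma), \qquad Y = J \sd J_0, \qquad E^* = E(\varphi_\sigma) \sd J = \tilde{E} \sd Y.
$$
By~\eqref{eq::quiet}, the completions in Definition~\ref{def::safe} are $E^*$-completions. The set $J_0$ consists of the $K$ links and of at most $2|W| + 6 + K/2 \leq K$ deleted edges, so $|Y| \leq R + 2K = h$. By (T1), the odd nodes of $Y$ are those of $\tilde{E}$. These arise only from $u$, $v$ and the ends of the paths induced by $O$.

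Suppose that $s \geq h+2$. Then $x_1$ is odd in $Y$, so another odd node lies within distance $h$ of it. However, $x_{s'}$ is at distance $h+1$ from $x_1$ because of the girth, and all other candidates are at distance more than $g$. This is impossible.

Therefore $s \leq h+1$ and $O = O'$. Let $E'$ be the set of edges of the spine inside $O'$. The set $Y \sd E'$ has at most $2h$ edges, so it is a forest. Its odd nodes are the nodes of $u$ and $v$ if these are distinct, and it has none otherwise. It follows that $Q$ exists and that $Y \sd E' = E(Q)$. Since $Q$ is far from $O'$, the set $E^*$ is the symmetric difference of $E(Q)$ and the set of outer edges of $P$.

If $w$ is defined, then its edges in $P$ are two links which are not in $Q$. Hence $w$ has degree at least three in $E^*$. Its node is quiet and is touched by $J$, which contradicts (T2).

So $w$ is not defined, and $X = \{u,v\}$. Every outer edge either joins two ports or joins a tip to its foot. Consequently, each edge of $Q$ either is $uv$ or joins a tip to a foot lying in $\{u,v\}$. In particular, both ends of such an edge are in $W$, it is not a link, and it contains no tip of an unmarked gate. The only edges of $J = J_0 \sd Y$ at nodes that are not quiet are therefore the links, one at each station of $\sigma$. This excludes the second alternative in (T3).

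The $s$ vertices of $O'$ are quiet, are touched by $J$, and have degree zero in $E^*$. Since $s \notin S$, the following claim excludes the first alternative as well, and so proves the lemma.

\begin{claim} \label{cl::loss}
Every $E^*$-completion of a quiet node outside $O'$ has loss zero.
\end{claim}

A plain vertex outside $O'$ has an edge in $P$ which is not in $Q$; for $u$ and $v$ this edge is a link. Its degree in $E^*$ is thus positive. A cell that is not open has the same outer edges in $E^*$ as in $P$, and they include the edges from all its tips to their feet. All its vertices have degree two in $P$, so the loss is zero by Observation~\ref{obs::count}.

Now let $Z$ be an open cell, and let $F$ be the union of $E^*$ and a completion of $Z$. Every hub of $Z$ and every centre of a marked gate is incident with a link, and so has degree two in $F$. An unmarked gate has a tip $a$ which is adjacent to an unmarked class. Each hub of this class is incident with two links, and $a$ is joined to its foot in $F$. The second edge of $F$ at $a$ must therefore lead to the centre of the gate. We conclude that all ports of $Z$ have degree two in $F$.

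It remains to consider the tips of $Z$; let $\theta$ be their number. If both $u$ and $v$ are tips, then $Q$ has no edges and $X$ contains no foot. Every tip of $Z$ is then joined to its foot in $F$, and we are done. Otherwise, $P$ has at least $2 \theta - 1$ edges at the tips of $Z$. A port of $Z^+$ other than $u$ and $v$ has the same degree and the same outer edges in $F$ as in $P$. It therefore has the same number of edges to tips in both. A port in $\{u,v\}$ has no edge to a tip in $P$. Hence $F$ also has at least $2 \theta - 1$ edges at the tips of $Z$. As every tip has degree $0$ or $2$ in $F$, none has degree $0$. This proves the claim.
\end{proof}

\begin{proof} [Proof of Theorem~\ref{th::main}(b)]
Given $k$ and distinct vertices $u$ and $v$, apply the construction above with $s = n-k$. By Lemma~\ref{lem::path}, the graph $P$ is a path of $G_2$ from $u$ to $v$ on $k$ vertices. Every labelled stem of $P$ belongs to $N(\sigma)$, and $N(\sigma) \subseteq G$ by Lemma~\ref{lem::safe}. Since $G$ was obtained from $G_2$ by deleting only labelled stems, $P$ is a path of $G$.
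\end{proof}

\end{document}
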